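\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PRes}{PRes}
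\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}

\title{Leading terms of the resultant via normal cones\\ and a Jordan structure for tensor eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Do\u{g}an, Tsigaridas and Zafeirakopoulos computed the degree of the first nonzero Taylor term of Macaulay's resultant at a system $\ff$ of complex forms of equal degree.
We determine the term itself, up to a scalar, for arbitrary degrees and in every characteristic.
Its irreducible factors are the Chow forms of the components of the normal cone of the zero scheme, and their exponents are the multiplicities of these components.

We then replace $\ff$ by an arbitrary arc of systems, or by a system over any excellent discrete valuation ring.
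We show that the local factors of the generic perturbation $\Res(\ff+t\hh)$ correspond to the vertical Rees valuations of the ideal of $\ff$, and we compute their degrees, slopes and edge polynomials.
This identifies the persistent factors of Canny's generalized characteristic polynomial and answers a question of Pogudin.

For a tensor eigenvalue, these valuations take the place of Jordan blocks.
They give the exact algebraic multiplicity, the splitting of the eigenvalue under a general perturbation, and its optimal H\"older exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$, an integer $n\geq 2$ and degrees $d_1,\dots,d_n\geq1$. Put $N\coloneqq n-1$ and
\[
R\coloneqq k[x_1,\dots,x_n],\qquad V\coloneqq R_{d_1}\oplus\dots\oplus R_{d_n}.
\]
Macaulay's resultant $\Res$ is a homogeneous polynomial on $V$ with integer coefficients.
In every characteristic it is irreducible, and its zeros are the systems that have a solution in $\PP^N$; see \cite{Jou91,GKZ94}.
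For $\ff\in V$ and a system $\hh$ with indeterminate coefficients, write
\begin{equation}\label{eq:leading}
\Res(\ff+t\hh)=t^{\mu(\ff)}\,\ini_{\ff}\Res(\hh)+O(t^{\mu(\ff)+1}),\qquad \ini_{\ff}\Res\neq0 .
\end{equation}
The integer $\mu(\ff)$ is the \emph{multiplicity} of the resultant at $\ff$.
The polynomial $\ini_{\ff}\Res$, which is homogeneous of degree $\mu(\ff)$, is its \emph{leading form}.
It is the equation of the tangent cone of the resultant hypersurface at $\ff$.

The multiplicity describes the resultant along a general line through $\ff$.
In elimination theory and in the spectral theory of tensors the line is prescribed, and it need not be general.
We therefore ask:
\emph{what is the leading form, and how does the resultant behave near an arc that is tangent to its zero set?}

Two simple cases indicate the answer to the first question.
We write $\doteq$ for equality up to a nonzero constant.

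\begin{example}[Linear systems]\label{ex:linear}
If all $d_i=1$, then systems are square matrices and $\Res=\det$.
Choosing bases in which $\ff$ is diagonal, we find
\[
\ini_{\ff}\Res(\hh)\doteq\det\bigl(\hh\colon\ker\ff\to\operatorname{coker}\ff\bigr).
\]
This vanishes when $\hh(p)$ lies in the image of $\ff$ for some projective zero $p$ of $\ff$.
\end{example}

\begin{example}[Binary forms]\label{ex:binary}
Let $n=2$ and $\ff=(qg_1,qg_2)\neq0$, with $g_1,g_2$ coprime.
If $m_p$ is the order of $q$ at $p\in\PP^1$, then Theorem~\ref{thm:cone} below gives
\[
\ini_{\ff}\Res(\hh)\doteq\prod_{q(p)=0}\bigl(g_2(p)h_1(p)-g_1(p)h_2(p)\bigr)^{m_p}.
\]
Again the leading form vanishes when, at some zero $p$, the vector $\hh(p)$ lies in a limit of lines spanned by nearby values of $\ff$.
\end{example}

Roy \cite{Roy13} and Ghidelli \cite{Ghi19} bounded the degree of the leading form from below when the zero scheme is finite.
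Do\u{g}an, Tsigaridas and Zafeirakopoulos then computed this degree for zero schemes of any dimension.

\begin{theorem}[\cite{DTZ26}]\label{thm:dtz}
Let $k=\CC$ and $d_1=\dots=d_n=d$.
Let $y_0,\dots,y_N$ be the projective degrees of the rational map $\PP^N\dashrightarrow\PP^N$ given by a system $\ff\neq0$. Then
\[
\mu(\ff)=nd^{N}-\sum_{\ell=0}^{N}d^{N-\ell}y_\ell .
\]
\end{theorem}

We strengthen this in two steps.
Theorem~\ref{thm:cone} is an identity of polynomials, from which Theorem~\ref{thm:dtz} follows by taking degrees.
Theorem~\ref{thm:arc} gives the weighted leading forms of the resultant near an arbitrary arc.

\subsection{Leading form via the normal cone}

We regard systems as sections of the vector bundle
\[
E\coloneqq\cO(d_1)\oplus\dots\oplus\cO(d_n)
\]
on $\PP^N$, and use the same letter for its total space.
Let $Z\subset E$ be a closed subvariety of dimension $N$.
The systems $\hh$ that \emph{meet} $Z$, in the sense that $\hh(p)\in Z$ for some $p$, form an irreducible hypersurface in $V$ (Lemma~\ref{lem:sections}).
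We call its irreducible equation $\Ch_Z$ the \emph{Chow form} of $Z$.
The Chow form of the zero section is $\Res$.

Let $X\subset\PP^N$ be the zero scheme of $\ff$ and $\cI$ its ideal sheaf.
The surjection $E^\vee\to\cI$ given by $\ff$ embeds the normal cone of $X$ in $E$:
\[
C\coloneqq\Spec\bigoplus_{i\geq0}\cI^i/\cI^{i+1}\ \subset\ E,\qquad [C]=\sum_j m_j[C_j].
\]
Here the $C_j$ are the irreducible components of $C$, all of dimension $N$, and the $m_j$ are their multiplicities.
The images of the $C_j$ in $X$ are the \emph{distinguished varieties} of $X$.

\begin{restatable}[Leading form formula]{theorem}{conethm}\label{thm:cone}
For every $\ff\in V$,
\[
\ini_{\ff}\Res\ \doteq\ \prod_j\Ch_{C_j}^{\,m_j}.
\]
The factors $\Ch_{C_j}$ are irreducible, and no two of them are proportional.
\end{restatable}

For instance, take the ternary quadrics $\ff=(x^2,xy,0)$, which define a line with an embedded point at $p=[0:0:1]$.
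In the chart $z=1$, with fiber coordinates $u_1,u_2,u_3$, the ideal of $C$ is $(x^2,\,xy,\,yu_1-xu_2,\,u_3)$.
There is a reduced component $x=u_1=u_3=0$ and a double component $x=y=u_3=0$. Hence
\[
\ini_{\ff}\Res(\hh)\doteq\Res\bigl(h_1(0,y,z),h_3(0,y,z)\bigr)\cdot h_3(p)^2 .
\]

The unique simple zero of a system can be read from the first derivatives of the resultant \cite[Chapter~3]{GKZ94}.
The following consequence extends this to every system and says exactly what the leading form remembers.

\begin{restatable}[Reconstruction]{corollary}{reconcor}\label{cor:recon}
Two systems in $V$ have proportional leading forms if and only if their normal cones define the same cycle on $E$.
Moreover, $p\in\PP^N$ is a zero of $\ff$ if and only if $\ini_{\ff}\Res(\hh)=0$ for all $\hh$ with $\hh(p)=0$.
\end{restatable}

The proof of Theorem~\ref{thm:cone} rests on MacPherson's description of $C$ as a limit of graphs \cite[Remark~5.1.1]{Ful98}.
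The idea of obtaining a tangent cone from the normal cone of a fiber of a resolution goes back to Kempf \cite{Kem73}, and Kapranov, Sturmfels and Zelevinsky \cite{KSZ92} identified initial forms of Chow forms with Chow forms of limit cycles.
For discriminants, Aluffi and Cukierman \cite{AC93} computed the multiplicity by Segre classes.
We prove the product formula in a generality that also covers sparse resultants and discriminants (Theorem~\ref{thm:general}).

\subsection{Factorization along arcs}\label{sec:intro-arcs}

Let $A$ be an excellent discrete valuation ring with uniformizer $s$, fraction field $K$ and residue field $\kappa$.
Examples are $k[s]_{(s)}$, $k[[s]]$ and $\ZZ_p$.
Let $\ff\neq0$ be a system with coefficients in $A$, and let $\ff_0$ be its reduction modulo $s$.
We allow $\Res(\ff)=0$, and we apply the notation \eqref{eq:leading} to $\ff$ over $K$ and to $\ff_0$ over $\kappa$.

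Let $\cI$ be the ideal sheaf of $\ff$ on $\PP^N_A$, and let $B\to\PP^N_A$ be its normalized blow-up.
On $B$, the system $\ff$ becomes a section of a line subbundle $\cL\subset E$.
The prime divisors $B_v$ along which this section vanishes define the \emph{Rees valuations} $v$ of $\cI$, normalized to have value group $\ZZ$.
We call $v$ \emph{vertical} if $v(s)>0$, and then set
\begin{equation}\label{eq:aeb}
a_v\coloneqq v(s),\qquad e_v\coloneqq v(\cI),\qquad b_v\coloneqq\int_{B_v}c_N(E/\cL),\qquad g_v\coloneqq\gcd(a_v,e_v),
\end{equation}
the degree being taken over $\kappa$.
For equal degrees, $b_v$ is a weighted sum of the projective degrees of $B_v$; see \eqref{eq:equal}.

Consider the scheme of coincidences
\[
W\coloneqq\{(x,\hh)\in B\times_A V_A\mid\hh(x)\in\cL_x\},
\]
and let $W_v$ be its part over $B_v$.
On $W$ both $\ff$ and $\hh$ are sections of $\cL$, so $\tau\coloneqq-\ff/\hh$ is a rational function.
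We will see that $\tau^{a_v/g_v}/s^{e_v/g_v}$ restricts to a nonzero rational function $\zeta_v$ on $W_v$.
Finally, let $\Lambda\coloneqq A[\hh]_{(s)}$ and let $\widehat\Lambda$ be its completion.
These are discrete valuation rings with residue field $\kappa(\hh)$, and we normalize their valuation by $\ord s=1$.
For $A=k[s]_{(s)}$ we have $\widehat\Lambda=k(\hh)[[s]]$.

\begin{restatable}[Factorization along an arc]{theorem}{arcthm}\label{thm:arc}
In $\widehat\Lambda[t]$ there is a factorization
\[
\Res(\ff+t\hh)=t^{\mu(\ff)}\,U(t)\prod_{v\ \mathrm{vertical}}G_v(t)
\]
with the following properties.
\begin{enumerate}
\item $U(0)$ is a unit, and its residue is $\ini_{\ff_0}\Res(\hh)$.
\item The $G_v$ are distinct monic irreducible polynomials. The degree of $G_v$ is $a_vb_v>0$, and all its roots have valuation $e_v/a_v$.
\item We have $[\kappa(W_v):\kappa(\hh)]=b_v$. If $s$ and $t$ are given the weights $a_v$ and $e_v$, then the part of lowest weight of $G_v$ is
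\[
\Nm_{\kappa(W_v)/\kappa(\hh)}\bigl(t^{a_v/g_v}-\zeta_v\,s^{e_v/g_v}\bigr)^{g_v}.
\]
\end{enumerate}
In particular,
\[
\mu(\ff_0)-\mu(\ff)=\sum_v b_va_v,\qquad \ord\bigl(\ini_{\ff}\Res\bigr)=\sum_v b_ve_v .
\]
\end{restatable}

For any other ratio of positive weights, the lowest part of $G_v$ is one of the two extreme terms of the norm above.
The theorem therefore gives the Newton polygon of $\Res(\ff+t\hh)$ at $s=t=0$ together with all its edge polynomials.
If $\Res(\ff)\neq0$, the last formula computes $\ord\Res(\ff)$.

The scheme $W$ is a relative version of the coincidence scheme used in \cite{DTZ26}.
Weighted sums over Rees valuations go back to Rees's degree formula \cite{Ree61}.
The closest model for our polygon is Teissier's Jacobian Newton polygon of an isolated hypersurface singularity \cite{Tei77}.
Both concern ideals of finite colength, while here the zero scheme is arbitrary.

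As a first application, let $\ff\neq0$ have coefficients in $k[y]=k[y_1,\dots,y_m]$.
When $\Res(\ff)$ vanishes identically, Canny \cite{Can90} eliminates the variables $x_i$ by taking the lowest nonzero coefficient of $\Res(\ff+t\hh)$ for a fixed $\hh$.
To discard the factors that depend on $\hh$, Rojas \cite{Roj99} proposed taking a greatest common divisor over two general perturbations.
The result is the \emph{perturbed resultant} $\PRes(\ff)$ of \cite{Pog24}, that is, the greatest common divisor of the coefficients of $\ini_{\ff}\Res\in k[y][\hh]$.
Pogudin \cite{Pog24} asked how its zeros are determined by those of $\ff$.
He showed that they can only come from components of the expected dimension, from singular points or from infinite fibers, and he characterized them for $n=2$, $m=1$.
We answer the question for all $n$ and $m$, with multiplicities.

\begin{restatable}[Persistent factors]{corollary}{perscor}\label{cor:pers}
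An irreducible polynomial $q\in k[y]$ divides $\PRes(\ff)$ if and only if $\{q=0\}$ is the image in $\Aff^m$ of a distinguished variety of the zero scheme of $\ff$ in $\PP^N\times\Aff^m$.
Its exponent is $\sum_vb_ve_v$, computed over $A=k[y]_{(q)}$.
\end{restatable}

\subsection{Tensor eigenvalues and their perturbations}

Now let $k=\CC$ and $d_1=\dots=d_n=d$.
As in \cite{GGTV23,DTZ26}, we identify a tensor in $\CC^n\otimes((\CC^n)^*)^{\otimes d}$ with the system it defines, since its eigenvalues depend only on that system.
Fix tensors $\T,\ft$ with $\Res(\ft)\neq0$.
The \emph{$\ft$-eigenvalues} of $\T$ are the roots $\lambda$ of $\Res(\T-\lambda\ft)$, and the \emph{algebraic multiplicity} $\am(\lambda)$ is the multiplicity of the root.

The lower bounds for $\am(\lambda)$ in \cite{DTZ26}, which include the conjecture of Hu and Ye \cite{HY16}, all pass through the inequality $\am(\lambda)\geq\mu(\T-\lambda\ft)$.
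For matrices, the two sides are the total size and the number of the Jordan blocks.
Jordan blocks also govern perturbations: by a theorem of Vishik, Lyusternik and Lidskii \cite{Lid66,MBO97}, a general perturbation of size $t$ turns a block of size $e$ into $e$ eigenvalues at distance of order $|t|^{1/e}$ from $\lambda$.

We extend these facts to tensors.
A \emph{cycle of type $(a,e)$} is a set of $e$ distinct eigenvalues of $\T+t\hh$, for small $t\neq0$, of the form
\[
\{\lambda+\varphi(u)\mid u^e=t\},
\]
where $\varphi$ is a convergent power series of order exactly $a$.

\begin{restatable}[Jordan structure]{theorem}{tensorthm}\label{thm:tensor}
Let $\lambda$ be a $\ft$-eigenvalue of $\T$.
Let $v$ run over the vertical Rees valuations of the system $\T-(\lambda+s)\ft$ over $\CC[s]_{(s)}$.
\begin{enumerate}
\item We have $a_v\leq e_v$ for all $v$, and
\[
\am(\lambda)=\sum_vb_ve_v,\qquad\mu(\T-\lambda\ft)=\sum_vb_va_v .
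\]
\item The equality $\am(\lambda)=\mu(\T-\lambda\ft)$ holds if and only if $a_v=e_v$ for all $v$, if and only if $\ft$ does not meet the normal cone of the zero scheme of $\T-\lambda\ft$.
\item For general $\hh$ and small $t\neq0$, the eigenvalues of $\T+t\hh$ near $\lambda$ are simple. They split into cycles, with $b_v$ cycles of type $(a_v,e_v)$ for each $v$.
\item Put $\rho\coloneqq\max_v e_v/a_v$. There are $c,\delta>0$ such that, for every tensor $\hh$, each eigenvalue $\lambda'$ of $\T+\hh$ with $|\lambda'-\lambda|<\delta$ satisfies
\[
|\lambda'-\lambda|\leq c\,\|\hh\|^{1/\rho}.
\]
No larger exponent has this property.
\end{enumerate}
\end{restatable}

When $d=1$, comparison with Lidskii's theorem shows that all $a_v=1$ and that the $e_v$, each repeated $b_v$ times, are the sizes of the Jordan blocks.
Tensors have other types as well.
For $\T=(x^3,x^2y)$ and $\ft=(x^3,y^3)$, the eigenvalue $0$ splits into three eigenvalues of order $|t|^{2/3}$.
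In fact, if $d$ may vary, then $a\leq e$ is the only restriction on the list of types (Example~\ref{ex:types}).

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the lemmas on Chow forms, blow-ups and valuations.
In Section~\ref{sec:main} we prove Theorem~\ref{thm:cone} by pushing forward the deformation to the normal cone, and Theorem~\ref{thm:arc} by studying $W$ as a ramified cover of the space of systems.
Section~\ref{sec:tensors} treats tensor eigenvalues.

\section{Preliminaries}\label{sec:prelim}

Varieties are reduced and irreducible, and subvarieties are closed.
We follow \cite{Ful98} for cycles and Chern classes.

\subsection{Chow forms in a vector bundle}\label{sec:chow}

Let $Y$ be a projective variety of dimension $N\geq1$ over $k$, let $\pi\colon E\to Y$ be a vector bundle of rank $N+1$, and let $V$ be a space of global sections that generates $E$.
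Consider
\[
\ev\colon Y\times V\to E,\quad(y,\hh)\mapsto\hh(y),\qquad\qquad \mathrm{pr}\colon Y\times V\to V .
\]
The first map is a locally trivial bundle of affine spaces, and the second is proper.
For a closed subscheme $Z\subset E$, put $\widetilde Z\coloneqq\ev^{-1}(Z)$.
If $Z$ is a variety, then so is $\widetilde Z$, and
\[
\dim\widetilde Z=\dim Z+\dim V-N-1 .
\]
The fiber of $\widetilde Z\to V$ over $\hh$ is the subscheme $\hh^{-1}(Z)$ of $Y$.

When $\dim Z=N$, the cycle $\mathrm{pr}_*[\widetilde Z]$ is a nonnegative multiple of a prime divisor of $V$.
We define $\Ch_Z\in k[V]$, up to a scalar, by
\[
\dv\Ch_Z=\mathrm{pr}_*[\widetilde Z].
\]
The \emph{resultant} $\Res_{E,V}$ is the Chow form of the zero section.

We call $V$ \emph{separating} if $V\to H^0(E|_\xi)$ is onto for every subscheme $\xi\subset Y$ of length two.
This holds in the setting of the introduction, because each $\cO(d_i)$ is very ample.
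The next lemma shows that the two definitions of $\Ch_Z$ agree there.
For $z\in E$, let $V_z\coloneqq\{\hh\in V\mid\hh(\pi(z))=z\}$, an affine subspace of $V$.

\begin{lemma}\label{lem:sections}
Suppose that $V$ is separating, and let $Z\subset E$ be a subvariety.
\begin{enumerate}
\item If $\dim Z=N$, then $\widetilde Z$ maps birationally onto a hypersurface of $V$. Thus $\Ch_Z$ is irreducible. Moreover,
\[
Z=\{z\in E\mid\Ch_Z\text{ vanishes on }V_z\}.
\]
\item If $\dim Z=N+1$, then every $\hh\in V$ meets $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in E$ and put $y=\pi(z)$.
For $z'\in E$ with $\pi(z')\neq y$, the space $V_z\cap V_{z'}$ has codimension $N+1$ in $V_z$. Therefore
\begin{equation}\label{eq:count}
\dim\{(z',\hh)\in(Z\setminus E_y)\times V_z\mid\hh\in V_{z'}\}\leq\dim V_z+\dim Z-N-1 .
\end{equation}

Suppose $\dim Z=N$.
By \eqref{eq:count}, a general $\hh\in V_z$ does not meet $Z$ over $Y\setminus\{y\}$.
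So all members of $V_z$ meet $Z$ if and only if $z\in Z$.

Now let $z$ be a smooth point of $Z$.
Trivialize $E$ near $y$, so that $T_zE=T_yY\oplus E_y$.
For $\hh\in V_z$, the tangent space of $\hh^{-1}(Z)$ at $y$ is
\[
\{u\in T_yY\mid(u,\mathrm d_y\hh(u))\in T_zZ\}.
\]
Given $(u,w)\in T_zZ$ with $u\neq0$, the condition $\mathrm d_y\hh(u)=w$ has codimension $N+1$ in $V_z$, since $V$ is separating.
It depends only on the point $[u:w]$ of $\PP(T_zZ)$, which has dimension $N-1$.
Hence the tangent space is zero for general $\hh\in V_z$, and the fiber of $\widetilde Z\to V$ over such an $\hh$ is a single reduced point.
A proper morphism with such a fiber is finite over a neighborhood of $\hh$, and by Nakayama's lemma it is a closed immersion over a smaller neighborhood.
This proves the first assertion.

If $\dim Z=N+1$, take $z\in Z$.
By \eqref{eq:count}, the fiber of $\widetilde Z\to V$ over a general $\hh\in V_z$ is finite, and it is not empty.
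Since $\dim\widetilde Z=\dim V$ and the map is proper, it is surjective.
\end{proof}

Let $\PP(E)$ be the bundle of lines in $E$, with tautological subbundle $\cL\subset E$ and quotient $Q\coloneqq E/\cL$.
The bundle $Q$ has rank $N$ and is generated by $V$.

\begin{lemma}\label{lem:degree}
Let $Z\subset E$ be a subvariety of dimension $N$ that is stable under scaling and is not the zero section. Then
\[
\deg\Ch_Z=\int_{\PP(Z)}c_{N-1}(Q).
\]
\end{lemma}

\begin{proof}
The kernel of $V\otimes\cO_{\PP(Z)}\to Q$ is a vector bundle on $\PP(Z)$.
Its total space maps to $\widetilde Z$, isomorphically over the open set $\hh(y)\neq0$.
So its projectivization, a subvariety of $\PP(Z)\times\PP(V)$, pushes forward to the divisor of $\Ch_Z$ in $\PP(V)$.
This subvariety is the zero scheme of a regular section of $Q\boxtimes\cO(1)$.
Its class is therefore $\sum_ic_{N-i}(Q)H^i$, where $H$ is the hyperplane class of $\PP(V)$.
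As $\dim\PP(Z)=N-1$, only the term $i=1$ survives the pushforward.
\end{proof}

If $E=\cO(d)^n$ on $\PP^N$, then $\PP(E)=\PP^N\times\PP^N$.
Let $H_1,H_2$ be the two hyperplane classes.
The bundle $Q$ is the universal quotient bundle of the second factor, twisted by $dH_1$, so
\begin{equation}\label{eq:equal}
c_N(Q)=\sum_{\ell=0}^Nd^{N-\ell}H_1^{N-\ell}H_2^{\ell}.
\end{equation}

\subsection{Normal cones and normalized blow-ups}

Let $\ff\in V$, let $\cI\subset\cO_Y$ be its ideal sheaf, and let $C\subset E$ be the normal cone of its zero scheme.
We recall the graph construction \cite[Remark~5.1.1]{Ful98}.

\begin{lemma}\label{lem:graph}
Let $M\subset E\times\Aff^1$ be the closure of the variety $\{(-\ff(y)/t,\,t)\mid y\in Y,\ t\neq0\}$.
The scheme-theoretic fiber of $M$ over $t=0$ is $C$.
\end{lemma}

\begin{proof}
Over an affine open set of $Y$ on which $E$ is trivial, the coordinate ring of $M$ is the subring $\cO_Y[t,\cI/t]$ of $\cO_Y[t,t^{-1}]$.
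The fiber coordinates of $E$ map to the components of $-\ff/t$.
The quotient of this ring by $t$ is $\bigoplus_i\cI^i/\cI^{i+1}$.
The sign has no effect, because $C$ is a cone.
\end{proof}

Next, let $A$, $\ff$ and $B$ be as in Section~\ref{sec:intro-arcs}.
The surjection $E^\vee\to\cI$ embeds the blow-up of $\cI$ in $\PP(E)$.
Since $A$ is excellent, normalization is finite, and so $B\to\PP(E)$ is finite.
The bundle $\cL$ on $B$ is the pullback of the tautological bundle, and the zero scheme of the section $\ff$ of $\cL$ has ideal $\cI\cO_B$.

\begin{lemma}\label{lem:fiber}
The special fiber of $B$ has pure dimension $N$.
Its components are the vertical $B_v$ and, if $\ff_0\neq0$, one further component $B_*$, along which $s$ has order one and $\ff$ has order zero.
For each component and each $\hh\in V_{\bar\kappa}$, there is a geometric point $x$ of that component with $\hh(x)\in\cL_x$.
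\end{lemma}

\begin{proof}
The scheme $B$ is integral, flat and projective over $A$, with generic fiber of dimension $N$. This gives the first statement.
Away from the zeros of $\ff$, the map $B\to\PP^N_A$ is an isomorphism, and there the special fiber is the open subset $\{\ff_0\neq0\}$ of $\PP^N_\kappa$. This gives the second.
For the third, extend scalars to $\bar\kappa$ and choose an irreducible component of the given component.
Its image in $\PP(E)$ has dimension $N$, so the union of the corresponding lines is a subvariety of $E$ of dimension $N+1$.
Now apply Lemma~\ref{lem:sections}(2).
\end{proof}

\subsection{Characteristic polynomials over a complete ring}

Let $O$ be a complete discrete valuation ring with uniformizer $s$ and residue field $\Bbbk$.
Positive weights for $s$ and $t$ define a filtration of $O[t]$ with associated graded ring $\Bbbk[s,t]$.
The \emph{part of lowest weight} of a polynomial is its initial form in this ring.
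The following computation is standard in the theory of Newton polygons.

\begin{lemma}\label{lem:newton}
Let $S\supset O$ be a discrete valuation ring that is finite over $O$, with normalized valuation $w$ and residue field $\Bbbk'$.
Let $\tau\in S$ be a nonzero nonunit, and put
\[
a=w(s),\qquad e=w(\tau),\qquad b=[\Bbbk':\Bbbk],\qquad g=\gcd(a,e).
\]
The characteristic polynomial $G\in O[t]$ of $\tau$ has degree $ab$, and its roots have valuation $e/a$ when $\ord s=1$.
For the weights $a,e$ of $s,t$, its part of lowest weight is $\Nm_{\Bbbk'/\Bbbk}(t^{a/g}-\zeta s^{e/g})^g$, where $\zeta$ is the residue of $\tau^{a/g}/s^{e/g}$.
\end{lemma}

\begin{proof}
The $O$-module $S$ is free.
The powers of the maximal ideal filter $S/sS$ with $a$ quotients isomorphic to $\Bbbk'$, so the rank is $ab$.
The roots $\tau_1,\dots,\tau_{ab}$ of $G$ are conjugates of $\tau$.
Since $O$ is complete, they all have valuation $e/a$.

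Put $\alpha=a/g$ and $\epsilon=e/g$.
The coefficient of $t^{ab-i}$ in $G$ has valuation at least $i\epsilon/\alpha$, and equality forces $\alpha\mid i$.
So the part of lowest weight is $s^{eb}\Phi(t^\alpha/s^\epsilon)$ for a monic $\Phi\in\Bbbk[u]$ of degree $gb$.
Choose $\theta$ in an algebraic closure with $\theta^\alpha=s^\epsilon$, and let $c_i$ be the residue of $\tau_i/\theta$.
Reducing $\theta^{-ab}G(\theta u)$ gives $\prod_i(u-c_i)=\Phi(u^\alpha)$, and hence
\[
\prod_i(u-c_i^\alpha)=\Phi(u)^\alpha .
\]
The left side is the reduction of the characteristic polynomial of the unit $\tau^\alpha/s^\epsilon$ of $S$.
By the filtration of $S/sS$, it equals $\Nm(u-\zeta)^a$.
Both $\Phi$ and $\Nm(u-\zeta)$ are monic, so $\Phi=\Nm(u-\zeta)^g$.
\end{proof}

\section{Leading terms of the resultant}\label{sec:main}

\subsection{Formula via the normal cone}

We first prove the product formula in the setting of Section~\ref{sec:chow}, without assuming that $V$ is separating.
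This includes the mixed sparse resultant of \cite{DS15}, for which $Y$ is toric and $E$ is a sum of line bundles.
It also includes the equation of the dual hypersurface of a smooth complex projective variety, for which $E$ is the bundle of first principal parts of $\cO(1)$.

\begin{theorem}\label{thm:general}
Suppose that $\Res_{E,V}$ is not constant.
Let $\ff\in V$, and let $\sum_jm_j[C_j]$ be the cycle of the normal cone of its zero scheme. Then
\[
\ini_{\ff}\Res_{E,V}\doteq\prod_j\Ch_{C_j}^{\,m_j}.
\]
\end{theorem}

\begin{proof}
Let $\widetilde Y\subset Y\times V$ be the preimage of the zero section.
By hypothesis it maps with some finite degree $\delta$ onto a hypersurface $\{P=0\}$, with $P$ irreducible, and $\Res_{E,V}\doteq P^\delta$. Write
\[
P(\ff+t\hh)=t^{r}P_1(\hh,t),\qquad t\nmid P_1 .
\]
The map $(\hh,t)\mapsto(\ff+t\hh,t)$ is an automorphism of $V\times(\Aff^1\setminus\{0\})$.
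Thus $P_1$ is irreducible in $k[\hh,t^{\pm1}]$, and hence in $k[\hh,t]$.
Let $D\subset V\times\Aff^1$ be the variety $\{P_1=0\}$.

Take $M$ from Lemma~\ref{lem:graph}, and let $\widetilde M\subset Y\times V\times\Aff^1$ be its preimage under $\ev\times\mathrm{id}$.
This is a variety, and it is proper over $V\times\Aff^1$.
For $t\neq0$ it is defined by $(\ff+t\hh)(y)=0$, so the automorphism above identifies this part of it with $\widetilde Y\times(\Aff^1\setminus\{0\})$.
The projection is therefore a proper surjection $\psi\colon\widetilde M\to D$ of degree $\delta$.

Under a proper surjection between varieties of equal dimension, the divisor of a rational function pushes forward, as a cycle, to the divisor of its norm \cite[Proposition~1.4]{Ful98}.
For the function $t$ this says
\[
\psi_*\dv_{\widetilde M}(t)=\delta\,\dv_D(t).
\]
By Lemma~\ref{lem:graph}, and since $\ev$ is a bundle of affine spaces, $\dv_{\widetilde M}(t)=\sum_jm_j[\widetilde C_j]$.
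So the left side is the divisor of $\prod_j\Ch_{C_j}^{m_j}$ on $V\times\{0\}$.
The right side is $\delta$ times the cycle of the scheme $\{t=P_1=0\}$.
This is the divisor of $P_1(\hh,0)^\delta\doteq\ini_{\ff}\Res_{E,V}$.
Two polynomials with the same divisor are proportional.
\end{proof}

We return to Macaulay's resultant.

\conethm*
\begin{proof}
Here $V$ is separating, so $\Res_{E,V}\doteq\Res$ by Lemma~\ref{lem:sections}(1), and Theorem~\ref{thm:general} gives the formula.
By the same lemma, $\Ch_{C_j}$ is irreducible and determines $C_j$.
\end{proof}

\reconcor*
\begin{proof}
The first statement follows from Theorem~\ref{thm:cone}, unique factorization, and the fact that $\Ch_Z$ determines $Z$.
For the second, let $z$ be the origin of the fiber $E_p$.
Since $V_z$ is irreducible, the leading form vanishes on it if and only if some $\Ch_{C_j}$ does.
By Lemma~\ref{lem:sections}(1), this means that $z\in C$, or equivalently that $p\in X$.
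\end{proof}

\begin{remark}
Theorem~\ref{thm:dtz} is obtained by taking degrees.
Let $\ff\neq0$, and let $\Gamma\subset\PP(E)$ be the blow-up of $X$.
Its exceptional divisor has cycle $\sum_jm_j[\PP(C_j)]$ and class $c_1(\cL)$.
Lemma~\ref{lem:degree} and the Whitney formula give
\[
\mu(\ff)=\int_\Gamma c_1(\cL)\,c_{N-1}(Q)=\int_{\PP^N}c_N(E)-\int_\Gamma c_N(Q).
\]
For equal degrees, the first integral on the right is $nd^N$.
In that case $\Gamma$ is the closure of the graph of $\ff$ and $y_\ell=\int_\Gamma H_1^{N-\ell}H_2^\ell$, so the second is $\sum_\ell d^{N-\ell}y_\ell$ by \eqref{eq:equal}.
\end{remark}

\subsection{Factorization via Rees valuations}\label{sec:proof-arc}

The plan is to show that $\tau$ generates the function field of $W$ over $K(\hh)$, and that its minimal polynomial is essentially $\Res(\ff+t\hh)$.
The factors over $\widehat\Lambda$ then correspond to the components of the special fiber of $W$.

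\arcthm*
\begin{proof}
\emph{Step 1: a finite cover of $\Spec\Lambda$.}
Let $r$ be the rank of $V_A$.
The scheme $W$ is the kernel of the surjection $V_A\otimes\cO_B\to E/\cL$, so it is a vector bundle of rank $r-N$ over $B$.
It is therefore integral and normal, and it is proper over $V_A$.
Its generic fiber over $A$ has dimension $r$.
By Lemma~\ref{lem:fiber}, the components of its special fiber are the $W_v$ and possibly $W_*$, the part over $B_*$.
Each of them has dimension $r$ and maps onto $V_\kappa$.
The image of $W$ in $V_A$ is irreducible, closed and strictly larger than the divisor $V_\kappa$, so it is all of $V_A$.

The two points of $\Spec\Lambda$ are the generic points of $V_K$ and $V_\kappa$.
By the dimensions just found, the fiber of $W$ over the first is the generic point of $W$.
The fiber over the second consists of the generic points of the $W_v$ and $W_*$.
Hence $W\times_{V_A}\Spec\Lambda$ is proper and quasi-finite over $\Lambda$.
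It is thus $\Spec S$ for a normal domain $S\supset\Lambda$ that is finite over $\Lambda$.
The localizations of $S$ at its maximal ideals are the discrete valuation rings $S_v$ and $S_*$ of these components.

\emph{Step 2: the local invariants.}
As $W$ is a vector bundle over $B$, the function $s$ has order $a_v$ along $W_v$, and the section $\ff$ of $\cL$ has order $e_v$.
The section $\hh$ of $\cL$ does not vanish identically on any fiber of $W\to B$, because $V$ generates $E$.
So $\tau$ has order $e_v$ along $W_v$, and $\zeta_v$ is well defined and nonzero.
In the same way, $\tau$ has order zero along $W_*$. In particular $\tau\in S$.

The scheme $\Spec\kappa(W_v)$ is the generic fiber of $W_v\to V_\kappa$.
It is the zero scheme of the generic section $\hh$ of $E/\cL$ on $(B_v)_{\kappa(\hh)}$.
This section is regular, since locally on $B_v$ its components are part of a system of linear coordinates on $V$.
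Consequently
\[
[\kappa(W_v):\kappa(\hh)]=\int_{B_v}c_N(E/\cL)=b_v ,
\]
and in particular $b_v>0$.

\emph{Step 3: the minimal polynomial of $\tau$.}
The highest coefficient of $\Res(\ff+t\hh)$ in $t$ is $\Res(\hh)$, which is a unit of $\Lambda$. So
\begin{equation}\label{eq:G}
\Res(\ff+t\hh)=t^{\mu(\ff)}\Res(\hh)\,G(t),\qquad G\in\Lambda[t]\text{ monic},\quad G(0)\neq0 .
\end{equation}
Over $K$, and with $t$ invertible, consider
\[
J\coloneqq\{(p,\hh,t)\mid(\ff+t\hh)(p)=0\},\qquad D\coloneqq\{(\hh,t)\mid\Res(\ff+t\hh)=0\}.
\]
The substitution $\hh\mapsto\ff+t\hh$ identifies these with the products of $\Aff^1\setminus\{0\}$ with the incidence variety and with the resultant hypersurface.
So both are geometrically integral, and $J\to D$ is birational by Lemma~\ref{lem:sections}(1), applied over $\overline K$.

The open subset $\{\ff(p)\neq0\}$ of $J$ is isomorphic over $V_K$ to the open subset of $W_K$ on which neither $\ff$ nor $\hh$ vanishes.
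Under this isomorphism $t$ corresponds to $\tau$.
Thus $W_K$ is birational to $D$ over $V_K$, and the fraction field $L$ of $S$ is
\[
L=K(\hh)[t]/(G),\qquad\tau=t\bmod G .
\]

\emph{Step 4: completion.}
Since $S$ is finite over $\Lambda$, the ring $S\otimes_\Lambda\widehat\Lambda$ is the product of the completions $\widehat S_v$ and $\widehat S_*$.
Inverting $s$, we see that $\widehat\Lambda[1/s][t]/(G)$ is the product of their fraction fields. Hence
\[
G=G_*\prod_vG_v ,
\]
where the factors are the characteristic polynomials of $\tau$ on $\widehat S_*$ and on the $\widehat S_v$, and they are distinct and irreducible.
If $\ff_0=0$, we read $G_*=1$.
Step 2 and Lemma~\ref{lem:newton} now give the second and third assertions.

Put $U\coloneqq\Res(\hh)G_*$.
As $\tau$ is a unit of $S_*$, the element $U(0)$ is a unit of $\widehat\Lambda$.
Modulo $s$ we have $G_v\equiv t^{a_vb_v}$, so \eqref{eq:G} reduces to
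\[
\Res(\ff_0+t\hh)=t^{\mu(\ff)+\sum_va_vb_v}\,\overline U(t),\qquad\overline U(0)\neq0 .
\]
This proves the first assertion and the formula for $\mu(\ff_0)-\mu(\ff)$.
Finally, $\ini_{\ff}\Res=U(0)\prod_vG_v(0)$ and $\ord G_v(0)=b_ve_v$.
\end{proof}

\perscor*
\begin{proof}
The exponent of $q$ in $\PRes(\ff)$ is $\ord(\ini_{\ff}\Res)$ for the ring $A=k[y]_{(q)}$.
By Theorem~\ref{thm:arc} it equals $\sum_vb_ve_v$, and every summand is positive.
Normalized blow-ups commute with localization.
So the vertical valuations correspond to those exceptional prime divisors of the normalized blow-up of $\PP^N\times\Aff^m$ whose image in $\Aff^m$ is $\{q=0\}$.
Normalization is finite and surjective, so the exceptional prime divisors map onto the components of the projectivized normal cone, and every component is reached.
Their images in $\PP^N\times\Aff^m$ are therefore exactly the distinguished varieties.
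\end{proof}

\section{Applications to tensor eigenvalues}\label{sec:tensors}

We now apply both formulas to the pencil that defines the characteristic polynomial.

\tensorthm*
\begin{proof}
Put $\ff_0=\T-\lambda\ft$ and $\ff=\ff_0-s\ft$, and let
\[
F(s,t)\coloneqq\Res(\ff_0-s\ft+t\hh).
\]
Thus $\lambda+s$ is an eigenvalue of $\T+t\hh$ if and only if $F(s,t)=0$.
Since $\Res(\ft)\neq0$, the polynomial $\Res(\ff)$ is not zero.
Hence $\mu(\ff)=0$ and $\ini_{\ff}\Res=\Res(\ff)$, which has order $\am(\lambda)$ at $s=0$.

\emph{First assertion.}
The two formulas are those at the end of Theorem~\ref{thm:arc}.
In $\CC(\hh)[[s,t]]$, the series $G_v$ contains the monomials $t^{a_vb_v}$ and $s^{e_vb_v}$, and $U$ is a unit.
So the order of $F$ at $s=t=0$ is at most $\sum_vb_v\min(a_v,e_v)$.
By the definition of multiplicity, it is at least $\mu(\ff_0)=\sum_vb_va_v$.
All $b_v$ are positive, so $a_v\leq e_v$ for every $v$.

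\emph{Second assertion.}
The first equivalence follows from what we have just proved.
By \eqref{eq:leading}, the equality $\am(\lambda)=\mu(\ff_0)$ also means that $\ini_{\ff_0}\Res(\ft)\neq0$.
By Theorem~\ref{thm:cone}, this says that $\ft$ meets none of the $C_j$.

\emph{Third assertion.}
We use the notation of Section~\ref{sec:proof-arc}, with $\Lambda=\CC[s,\hh]_{(s)}$.
The finite free $\Lambda$-algebra $S$ extends to a finite flat cover $\mathcal W\to\Omega$ of a Zariski open set $\Omega\subset\Aff^1\times V$ for which $\Omega_0\coloneqq\Omega\cap\{s=0\}$ is not empty.
The following properties hold over $\Lambda$, the characteristic being zero.
They therefore hold over $\Omega$ after shrinking it.
\begin{itemize}
\item $\Res(\hh)$ is a unit, and $\tau$ is regular on $\mathcal W$ with characteristic polynomial $G$.
\item The $W_v$ and $W_*$ are disjoint Cartier divisors, \'etale over $\Omega_0$.
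\item $\dv(s)=W_*+\sum_va_vW_v$ and $\dv(\tau)=\sum_ve_vW_v$.
\item The discriminant of $G$ has no zero with $s\neq0$.
\end{itemize}
Here $W_*$ is empty if $\ff_0=0$.

Fix $\hh$ with $(0,\hh)\in\Omega_0$.
There are $b_v$ points of $W_v$ above it.
At each of them, a local equation $u$ of $W_v$ and the coordinates of $V$ form analytic coordinates on $\mathcal W$.
Keeping $\hh$ fixed, we get a disc on which $s$ and $\tau$ have orders $a_v$ and $e_v$.
After a change of the coordinate $u$,
\[
\tau=u^{e_v},\qquad s=\varphi(u),\qquad\ord_u\varphi=a_v .
\]
The roots of $G$ at $(s,\hh)$ are the values of $\tau$ on the fiber of $\mathcal W$.
The cover is finite and $\tau$ has no zero on $W_*$.
So near the origin, the curve $F=0$ is the union of the images of these discs under $(s,\tau)$.
No point with $s\neq0$ is covered twice, because there the roots of $G$ are simple.

Each disc thus gives a cycle of type $(a_v,e_v)$, and these cycles are disjoint.
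Together they contain $\sum_vb_ve_v=\am(\lambda)$ distinct eigenvalues.
This is the total multiplicity of the eigenvalues near $\lambda$, so all of them are simple.

\emph{Fourth assertion.}
Put $m=\am(\lambda)$ and write $F=\sum_{i,j}s^it^jP_{ij}(\hh)$, where $P_{ij}$ is a homogeneous polynomial of degree $j$.
The coefficient of $t^j$ in $G_v$ has order at least $b_ve_v-je_v/a_v\geq b_ve_v-j\rho$.
Therefore $P_{ij}=0$ unless $i+j\rho\geq m$.
Setting $t=1$, we find a constant $c_1$ such that
\[
\bigl|\Res(\ff_0-s\ft+\hh)-\Res(\ff_0-s\ft)\bigr|\leq c_1\varepsilon|s|^m
\]
whenever $|s|\leq1$, $0<\varepsilon\leq1$ and $\|\hh\|\leq\varepsilon|s|^\rho$.
There are also $c_2>0$ and $0<\delta<1$ with $|\Res(\ff_0-s\ft)|\geq c_2|s|^m$ for $|s|<\delta$.
Fix $\varepsilon$ with $c_1\varepsilon<c_2$.
If $\lambda+s$ is an eigenvalue of $\T+\hh$ and $0<|s|<\delta$, we must then have $\|\hh\|>\varepsilon|s|^\rho$.
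This is the claimed bound.
The cycles with $e_v/a_v=\rho$ in the third assertion show that the exponent cannot be increased.
\end{proof}

We finish by showing that the inequality $a_v\leq e_v$ is the only constraint on the types, even for $n=2$ and the unit tensor.

\begin{example}[All types occur]\label{ex:types}
Let $(a_i,e_i)$ be a finite nonempty list of pairs with $1\leq a_i\leq e_i$.
Take $d\geq\sum_i(e_i+1)$, $\ft=(x^d,y^d)$ and distinct numbers $\xi_i\in\CC$.
Put $f_2=\prod_i(x-\xi_i)^{a_i}$.
By interpolation, there is a monic $f_1\in\CC[x]$ of degree $d$ such that $f_1-x^df_2$ has order exactly $e_i$ at each $\xi_i$.
Let $\T$ be the homogenization of $(f_1,f_2)$ in degree $d$, and let $\lambda=0$.

The zeros of $\T$ are the points $[\xi_i:1]$.
At $(x,s)=(\xi_i,0)$, in the coordinates $u=x-\xi_i$ and $w=f_2-s$, the ideal of $\T-s\ft$ is
\[
(f_1-sx^d,\ f_2-s)=(u^{e_i},w).
\]
Its blow-up is normal and has one exceptional curve $B_v\cong\PP^1$, with coordinate $w/u^{e_i}$.
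Along this curve $v(u)=1$ and $v(w)=e_i$, so $v(s)=v(f_2-w)=a_i$.
No cancellation occurs when $a_i=e_i$, because $w/u^{e_i}$ is not constant on $B_v$.
The curve maps isomorphically onto a fiber of $\PP(E)$, so $b_v=1$.
Hence a general perturbation splits the eigenvalue $0$ into exactly one cycle of type $(a_i,e_i)$ for each $i$.
The same local computation applies to $\T=(x^3,x^2y)$ with $d=3$, and gives the single type $(2,3)$.
\end{example}

\begin{thebibliography}{GGTV23}

\bibitem[AC93]{AC93}
P.~Aluffi and F.~Cukierman, \emph{Multiplicities of discriminants}, Manuscripta Math. \textbf{78} (1993).

\bibitem[Can90]{Can90}
J.~Canny, \emph{Generalised characteristic polynomials}, J. Symbolic Comput. \textbf{9} (1990).

\bibitem[DS15]{DS15}
C.~D'Andrea and M.~Sombra, \emph{A Poisson formula for the sparse resultant}, Proc. Lond. Math. Soc. \textbf{110} (2015); arXiv:1310.6617.

\bibitem[DTZ26]{DTZ26}
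M.~L. Do\u{g}an, E.~Tsigaridas and Z.~Zafeirakopoulos, \emph{Resultant multiplicity via projective degrees and applications to tensor eigenvalues}, arXiv:2609.01268.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[GGTV23]{GGTV23}
F.~Galuppi, F.~Gesmundo, E.~T. Turatti and L.~Venturello, \emph{Characteristic polynomials and eigenvalues of tensors}, arXiv:2308.10957.

\bibitem[Ghi19]{Ghi19}
L.~Ghidelli, \emph{Multigraded Koszul complexes, filter-regular sequences and lower bounds for the multiplicity of the resultant}, arXiv:1912.04047.

\bibitem[GKZ94]{GKZ94}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HY16]{HY16}
S.~Hu and K.~Ye, \emph{Multiplicities of tensor eigenvalues}, Commun. Math. Sci. \textbf{14} (2016); arXiv:1412.2831.

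\bibitem[Jou91]{Jou91}
J.-P. Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991).

\bibitem[Kem73]{Kem73}
G.~Kempf, \emph{On the geometry of a theorem of Riemann}, Ann. of Math. \textbf{98} (1973).

\bibitem[KSZ92]{KSZ92}
M.~M. Kapranov, B.~Sturmfels and A.~V. Zelevinsky, \emph{Chow polytopes and general resultants}, Duke Math. J. \textbf{67} (1992).

\bibitem[Lid66]{Lid66}
V.~B. Lidskii, \emph{Perturbation theory of non-conjugate operators}, USSR Comput. Math. Math. Phys. \textbf{6} (1966).

\bibitem[MBO97]{MBO97}
J.~Moro, J.~V. Burke and M.~L. Overton, \emph{On the Lidskii--Vishik--Lyusternik perturbation theory for eigenvalues of matrices with arbitrary Jordan structure}, SIAM J. Matrix Anal. Appl. \textbf{18} (1997).

\bibitem[Pog24]{Pog24}
G.~Pogudin, \emph{Persistent components in Canny's generalized characteristic polynomial}, arXiv:2401.01948.

\bibitem[Ree61]{Ree61}
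D.~Rees, \emph{Degree functions in local rings}, Proc. Cambridge Philos. Soc. \textbf{57} (1961).

\bibitem[Roj99]{Roj99}
J.~M. Rojas, \emph{Solving degenerate sparse polynomial systems faster}, J. Symbolic Comput. \textbf{28} (1999); arXiv:math/9809071.

\bibitem[Roy13]{Roy13}
D.~Roy, \emph{A small value estimate for $\mathbb G_a\times\mathbb G_m$}, Mathematika \textbf{59} (2013); arXiv:1301.0663.

\bibitem[Tei77]{Tei77}
B.~Teissier, \emph{Vari\'et\'es polaires I. Invariants polaires des singularit\'es d'hypersurfaces}, Invent. Math. \textbf{40} (1977).

\end{thebibliography}

\end{document}
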